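# A short proof of the Bianchini–Spinolo theorem on characteristic boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Spinolo proved that the boundary Riemann problem for a system of conservation laws has a Liu admissible solution that is joined to the boundary datum by a boundary layer of a given degenerate viscosity. The boundary may be characteristic for both the inviscid and the viscous system. We give a short, self-contained proof. The waves come from an extension to systems of Osher's minimization formula, and the layer is controlled by one weighted estimate. A single application of the Schauder–Tychonoff theorem produces both. No invariant manifold and no previous solution of the Riemann problem is used.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^N$ be open and convex, and let $u\mapsto w(u)$ be a diffeomorphism of $\Omega$ onto the set of conserved states. We write a viscous system with smooth coefficients, and its inviscid limit, in the variable $u$:

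$$w(u)_t+f(u)_x=(D(u)u_x)_x,\tag{1}$$

$$w(u)_t+f(u)_x=0.\tag{2}$$

Vectors are split as $u=(u^{\rm I},u^{\rm II})\in\mathbb R^h\times\mathbb R^{N-h}$, and matrices are split accordingly. We assume Hypotheses 1–5 of [6].

* **(H1)** Multiplication by an invertible matrix $S(u)$ puts (1) in the normal form $Eu_t+Au_x=Bu_{xx}+Q(u,u_x)$, where $E=S\,dw$, $A=S\,df$ and $B=SD$. Here $A$ is symmetric, $E=\operatorname{diag}(E_{11},E_{22})$, $B=\operatorname{diag}(0,B_{22})$, the matrices $E$ and $B_{22}$ are symmetric positive definite, and $Q^{\rm I}=0$.
* **(H2)** No eigenvector of $E^{-1}A$ lies in $\ker B$.
* **(H3)** The eigenvalues of $E^{-1}A$ are distinct.
* **(H4)** $A_{11}=\alpha E_{11}$ for a scalar function $\alpha(u)$. (If $h=0$, put $\alpha=1$.)
* **(H5)** Where $\alpha=0$, the gradient $\nabla\alpha$ is nonzero and lies in $\{0\}\times\operatorname{range}A_{21}$.

The boundary condition for (1) is $\beta(u,u_b)=0$, where

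$$\beta(u,u_b)=\begin{cases}u-u_b&\text{if }\alpha(u_b)>0,\\ (0,\ u^{\rm II}-u_b^{\rm II})&\text{if }\alpha(u_b)\le0.\end{cases}$$

Consider a small jump from $u_-$ (left) to $u_+$ (right) that satisfies the Rankine–Hugoniot relation with speed $\xi$. It is *Liu admissible* [9] if every state between $u_-$ and $u_+$ on the Hugoniot curve of $u_-$ is joined to $u_-$ with speed at least $\xi$.

**Theorem.** *Assume (H1)–(H5). For every compact $\Omega_0\subset\Omega$ there are $C,\delta>0$ with the following property. If $u_{\rm in}\in\Omega_0$, $u_b\in\Omega$ and $\eta:=|\beta(u_{\rm in},u_b)|<\delta$, then there is a self-similar function $u(x/t)$ on $x,t>0$ such that:*

**(a)** *its total variation in $x$ is at most $C\eta$;*

**(b)** *it is a distributional solution of (2) with initial datum $u_{\rm in}$;*

**(c)** *it has at most countably many jumps, all Liu admissible;*

**(d)** *if $\bar u=u(0+)$ is its trace at $x=0$, there is a state $\underline u$ such that*

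* **(d1)** *$f(\underline u)=f(\bar u)$, and the jump from $\underline u$ (left) to $\bar u$ (right) is trivial or Liu admissible;*
* **(d2)** *there is a smooth $\varphi:[0,\infty)\to\Omega$ with*
$$f(\varphi)'=(D(\varphi)\varphi')',\qquad\beta(\varphi(0),u_b)=0,\qquad\varphi(+\infty)=\underline u.$$

This is Theorem 1.1 of [6], written in the variable $u$. The structural assumptions stated there serve only to obtain (H1) from [8]. The constants are local in the state space, as they are in [6, §§2.1 and 7.7]. No field is assumed to be genuinely nonlinear or linearly degenerate.

### 1.2 Previous work

The Riemann problem without genuine nonlinearity was solved by Liu [9], Tzavaras [13], Bianchini and Bressan [3], and Bianchini [2]. Bianchini and Spinolo [4] solved the boundary problem under a condition that excludes the Navier–Stokes and MHD equations in Eulerian coordinates near zero velocity. They treated that case in [6], using ideas from [5]. Ancona, Marson and Spinolo [1] give a simplified account, based on [4, 6], for genuinely nonlinear or linearly degenerate fields. The isentropic gas is worked out explicitly in [7].

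I know of no proof of the full theorem other than the one in [6]. That proof uses:

* two nested center manifolds, and stable and slaving manifolds on two time scales;
* a fixed point problem involving monotone concave envelopes;
* the wave fan curves of [2];
* a perturbation analysis of the roots of $\det(A-\mu B)$;
* an inverse function theorem for Lipschitz maps.

The cases $h>1$ and $\alpha\neq0$ are discussed separately, the latter largely by reference to [4].

### 1.3 What is new

The contribution of this paper is a proof that needs none of these tools and treats all cases together. Besides the implicit function theorem and elementary ODE theory, it uses only the Schauder–Tychonoff theorem: *a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.* It rests on three observations.

1. After a Lyapunov–Schmidt reduction of the Rankine–Hugoniot relation, a wave fan is obtained by minimizing a scalar function over an interval. Minimality gives Liu's condition. At speed zero it also gives the sign that drives the characteristic part of the layer.
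2. The layer equation is singular where $\alpha=0$. Along a layer, however, $\alpha$ is comparable to $\alpha(u_b)$, a number fixed by the data. We therefore need bounds that are uniform in this number, but no regularity with respect to it.
3. The layer is a scalar profile plus a correction, measured in the single weight (16). This weight does the work of the center, stable and slaving manifolds.

Several ingredients are classical. For scalar equations the minimization formula is Osher's [11]. The monotonicity of minimizers is the standard argument for submodular functions [12]. The link between Liu's condition and the sign of a reduced scalar vector field goes back to Majda and Pego [10]. The integrals in §5 are those of the Lyapunov–Perron method. The use of (H5) to preserve the sign of $\alpha$, and of the quadratic form $A$ to prove transversality, follows [6].

## 2. Preliminaries

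### 2.1 Normalization

**Lemma 1.** *The range of $D(u)$ does not depend on $u$.*

*Proof.* Let $L$ consist of the first $h$ rows of $S$, let $W=\partial w/\partial u^{\rm II}$, and let $H=E^{-1}B$. By (H1), $D=dw\,H$ and $\operatorname{range}D=\operatorname{range}W=\ker L$. The condition $Q^{\rm I}=0$ therefore reads $L\,d^2w(p,Hp)=0$ for all $p$.

The matrix $H$ is diagonalizable with nonnegative eigenvalues, and its eigenvectors with positive eigenvalues span $\{0\}\times\mathbb R^{N-h}$. For eigenvectors $p,p'$ with eigenvalues $m\ge0$ and $m'>0$, polarization gives $(m+m')L\,d^2w(p,p')=0$. Hence $L\,\partial_pW=0$ for all $p$. So the derivatives of the columns of $W$ lie in the span of those columns, and this span is constant. ∎

By compactness it suffices to prove the theorem for $u_{\rm in}$ near a given state, which we take to be $0$. Subtract constants from $w$ and $f$, and multiply (1) by $S(0)$. Then $w(0)=f(0)=0$ and $S(0)$ is the identity. By Lemma 1, $D(u)$ has range $\{0\}\times\mathbb R^{N-h}$, and $S(u)$ preserves this space. Thus

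$$D=\operatorname{diag}(0,D_{22}),\qquad\ker df^{\rm I}(u)=\{v:\ \alpha(u)E_{11}(u)v^{\rm I}+A_{12}(u)v^{\rm II}=0\},\tag{3}$$

with $D_{22}$ invertible. *From now on, $E,A,B$ and their blocks are evaluated at $0$ unless an argument is shown.* In particular $dw(0)=E$, $df(0)=A$ and $D(0)=B$.

Put
$$K=\ker B=\mathbb R^h\times\{0\},\qquad V=(AK)^\perp=\ker df^{\rm I}(0).$$
If $A_{21}z=0$ with $z\neq0$, then $(z,0)$ is an eigenvector of $E^{-1}A$ by (H4), contradicting (H2). So $A_{21}$ is injective, $f^{\rm I}$ is a submersion near $0$, and $\dim V=N-h$. In the *regular case* $\alpha(0)\neq0$ we have $\mathbb R^N=V\oplus K$. In the *singular case* $\alpha(0)=0$ we have $K\subset V$.

**Lemma 2.** *The sign of $\alpha$ does not depend on $u^{\rm I}$. If $u,\tilde u$ are near $0$ and either $u^{\rm II}=\tilde u^{\rm II}$ or $f^{\rm I}(u)=f^{\rm I}(\tilde u)$, then*
$$\alpha(\tilde u)=\alpha(u)\big(1+O(|u-\tilde u|)\big).$$

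*Proof.* Let $Y$ be a smooth vector field tangent to the level sets of $u^{\rm II}$, or to those of $f^{\rm I}$. By (H5) and (3), $Y\alpha$ vanishes on the regular hypersurface $\{\alpha=0\}$. Hence $|Y\alpha|\le C|\alpha|$ locally. Apply this to coordinate fields, and use Gronwall's inequality along segments in the level sets. For $f^{\rm I}$, work in a chart whose first $h$ coordinates are $f^{\rm I}$. ∎

Let $\kappa>0$ be small, put $\delta=\kappa^3$, and assume $|u_{\rm in}|<\delta$ and $0<\eta<\delta$. (If $\eta=0$, constants solve the problem.) Constants in $O(\cdot)$ depend only on the system and the base state, and $\kappa$ is chosen small in terms of them.

If $\alpha(u_b)\le0$, replace $u_b^{\rm I}$ by $u_{\rm in}^{\rm I}$. By Lemma 2 this does not change $\beta(\cdot,u_b)$. So in all cases $|u_b-u_{\rm in}|=\eta$. Put

$$\varepsilon=\alpha(u_b),\qquad K_\varepsilon=\begin{cases}\{0\}&\text{if }\varepsilon>0,\\K&\text{if }\varepsilon\le0.\end{cases}$$

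The boundary condition now reads $u_b-\varphi(0)\in K_\varepsilon$. In the regular case $\varepsilon$ has the sign of $\alpha(0)$. In the singular case $|\varepsilon|\le1$.

### 2.2 Linear algebra

Let $Ar_j=\lambda_jEr_j$. By (H2) we can normalize so that $r_j^TBr_j=1$. We say that we are in the *characteristic case* if some $\lambda_k$ is zero.

**Slow vectors.** Let $V_0$ be a complement of $V\cap K$ in $V$. The form $B$ is positive definite on $V_0$. Choose a basis $v_i$ of $V_0$ that is $B$-orthonormal and $A$-orthogonal, and put $\mu_i=v_i^TAv_i$. The vector $Av_i-\mu_iBv_i$ is orthogonal to $V_0+K$. In the regular case it is therefore zero. In the singular case it lies in $V^\perp=AK$, and it becomes zero when we subtract a suitable element of $K$ from $v_i$. We obtain vectors, called *slow*, with

$$v_i\in V,\qquad Av_i=\mu_iBv_i,\qquad v_i^TBv_l=\mathbf 1_{i=l}.\tag{4}$$

If $\mu_i=0$ then $v_i\in\ker A$. By (H3) this happens for at most one $i$, and only in the characteristic case. In that case it does happen. Indeed $r_k\in V\setminus K$, so $v_i^TBr_k\neq0$ for some $i$, while $\mu_iv_i^TBr_k=v_i^TAr_k=0$. We label this index $0$ and take $v_0=r_k$.

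**Fast vectors.** These occur only in the singular case. The matrix $-E_{11}^{-1}A_{12}B_{22}^{-1}A_{21}$ is diagonalizable with negative eigenvalues, because $A_{21}$ is injective. Regard an eigenbasis as a basis of $K$. Call its elements the *fast* vectors $v_i$, with eigenvalues $\mu_i<0$.

In both cases the $v_i$ form a basis of $V$. Put $\varepsilon_i=1$ for slow $i$ and $\varepsilon_i=\varepsilon$ for fast $i$. Call $i$ *stable* if $\varepsilon_i\mu_i<0$.

**Lemma 3.** *Every $q\in\mathbb R^N$ has a unique decomposition*

$$q=\sum_{\lambda_j\ge0}\sigma_jr_j+\sum_{i\ \rm stable}b_iv_i+n,\qquad n\in K_\varepsilon.\tag{5}$$

*Proof.* Let $R=\operatorname{span}\{r_j:\lambda_j\ge0\}$. Let $T$ be spanned by the slow $v_i$ with $\mu_i<0$, together with $K$ if $\alpha(0)\le0$. Then $T=\operatorname{span}\{v_i:i\text{ stable}\}\oplus K_\varepsilon$. (In the singular case, $K$ comes from the fast vectors if $\varepsilon>0$, and from $K_\varepsilon$ otherwise.) We must show that $\mathbb R^N=R\oplus T$.

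The form $q^TAq$ is nonnegative on $R$, where it vanishes only on $\ker A$. By (4) and (H4) it is nonpositive on $T$, where it can vanish only on $K$. So $R\cap T\subset\ker A\cap K=\{0\}$ by (H2).

Let $T'$ be spanned by the slow $v_i$ with $\mu_i\ge0$, together with $K$ if $\alpha(0)\ge0$. The form is nonnegative on $T'$. Hence $T'$ meets $\operatorname{span}\{r_j:\lambda_j<0\}$ trivially, and $\dim T'\le\dim R$. There are $N-h$ slow vectors in the regular case and $N-2h$ in the singular case, so $\dim T+\dim T'=N$. Thus $\dim T+\dim R\ge N$. ∎

The decomposition depends on $\varepsilon$ only through its sign, so its coefficients are $O(|q|)$ uniformly.

## 3. Wave fans by minimization

A bounded function $u(\xi)$, $\xi=x/t$, solves (2) exactly when $(f(u)-\xi w(u))'=-w(u)$ in distributions. We take $f(u)-\xi w(u)$ as the main unknown.

Fix a family $j$ and drop its index. Put $e=Br$ and $\Lambda=[\lambda-\kappa,\lambda+\kappa]$. Consider the following equations for $(u,G)\in\mathbb R^N\times\mathbb R$:

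$$f(u)-\xi w(u)=c+Ge,\qquad e^Tu=s.\tag{6}$$

The symmetric matrix $A-\lambda E$ has kernel $\mathbb Rr$, and $r^Te=1$. So the linearization in $(u,G)$ at $u=0$, $\xi=\lambda$ is invertible. The implicit function theorem gives a unique small solution $u=\Gamma(\xi,c,s)$, $G=G(\xi,c,s)$, smooth near $(\lambda,0,0)$. Differentiating (6), we find

$$\Gamma_\xi=\Gamma_c\,w(\Gamma),\qquad G_\xi=G_c\,w(\Gamma).\tag{7}$$

At $(\lambda,0,0)$ we also find $\Gamma_s=r$, $G_s=0$ and $G_c=-r^T$. Hence $G_{s\xi}=-r^TEr<0$ at that point.

The data for a fan are a right state $a=O(\delta)$, a strength $\sigma=O(\eta)$, and a function $y\in L^\infty(\Lambda;\mathbb R^N)$ with $y=O(\eta)$. The function $y$ is a guess for $w(u(\cdot))-w(a)$. Define

$$\begin{gathered}c(\xi)=f(a)-\xi w(a)+\int_\xi^{\lambda+\kappa}y,\\ \Phi(\xi,s)=\Gamma(\xi,c(\xi),s),\qquad g(\xi,s)=G(\xi,c(\xi),s).\end{gathered}\tag{8}$$

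Both $c$ and $c'$ are $O(\delta)$. So for $s=O(\delta)$ we have $g_s(\lambda,s)=O(\delta)$, and $\partial_\xi g_s=-r^TEr+O(\kappa)$ a.e. Since $\delta=\kappa^3$, it follows that

$$g_s(\cdot,s)\text{ is strictly decreasing on }\Lambda,\qquad g_s(\lambda-\kappa,s)>0>g_s(\lambda+\kappa,s).\tag{9}$$

**Lemma 4.** *Let $\xi\in\Lambda$, and let $c,s_-,s_+$ be $O(\delta)$ with $s_-\neq s_+$. Suppose that $G(\xi,c,s_\pm)=0$ and that $(s_+-s_-)G(\xi,c,s)\ge0$ for $s$ between $s_-$ and $s_+$. Then the states $u_\pm=\Gamma(\xi,c,s_\pm)$ form a Liu admissible jump of speed $\xi$.*

*Proof.* By (6), $f(u_\pm)-\xi w(u_\pm)=c$, which gives the Rankine–Hugoniot relation.

Use (8) with $a=u_-$ and $y=0$. Then $g(\tau,s_-)=0$ for all $\tau\in\Lambda$. By (9), the quotient $g(\tau,s)/(s-s_-)$, which is an average of $g_s$, is strictly decreasing in $\tau$ and has a unique zero $\tau(s)\in\Lambda$. By (6), $s\mapsto\Phi(\tau(s),s)$ is the $j$-th Hugoniot curve of $u_-$, and $\tau(s)$ is the speed along it.

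For $s$ between $s_-$ and $s_+$, the quotient at $\tau=\xi$ equals $G(\xi,c,s)/(s-s_-)\ge0$. Hence $\tau(s)\ge\xi=\tau(s_+)$. ∎

Now put $s_r=e^Ta$ and $s_l=s_r+\sigma$, and let $J$ be the closed interval between them. Call $s\in J$ *optimal* at $\xi$ if it minimizes $g(\xi,\cdot)$ on $J$ when $s_l\le s_r$, or maximizes it when $s_l\ge s_r$. For each $\xi\in\Lambda$ choose an optimal point $s(\xi)$, and set

$$u(\xi)=\Phi(\xi,s(\xi)),\qquad m(\xi)=g(\xi,s(\xi)),\qquad\hat y(\xi)=w(u(\xi))-w(a).$$

We call $u(\lambda-\kappa)$ the *left state* of the fan.

**Lemma 5.**

1. *The function $s(\cdot)$ is monotone from $s_l$ to $s_r$, and its one-sided limits are optimal. The optimal point is unique at the ends of $\Lambda$ and outside a countable set.*
2. *We have $u(\lambda+\kappa)=a$, $\operatorname{TotVar}u=O(\eta)$, and*
$$\Phi(\xi,s)=a+(s-s_r)r+O(\kappa\eta)\quad\text{on }\Lambda\times J.\tag{10}$$
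3. *If $(a,\sigma)$ converges and $y$ converges weakly-$*$, then $c$ and $m$ converge uniformly, the left state converges, and $\hat y$ converges a.e., in each case to the value given by the limit data.*
4. *If $\hat y=y$ a.e., then $f(u)-\xi w(u)$ is Lipschitz on $\Lambda$ with derivative $-w(u)$, and every jump of $u$ is Liu admissible.*

*Proof.* (1) Replacing $r$ by $-r$ changes the signs of $s$ and $G$, so we may assume $s_l\le s_r$. Let $s,s'$ be optimal at $\xi<\xi'$ respectively. Then
$$g(\xi,s)-g(\xi,s')\le0\le g(\xi',s)-g(\xi',s').$$
If $s'<s$, this contradicts (9). So every choice of optimal points is monotone, which gives uniqueness outside a countable set. Limits of optimal points are optimal by continuity. By (9), the only optimal points at $\lambda-\kappa$ and $\lambda+\kappa$ are $s_l$ and $s_r$.

(2) We have $\Gamma(\xi,f(a)-\xi w(a),s_r)=a$. The integral in (8) is $O(\kappa\eta)$, and $\Gamma_s=r+O(\kappa)$. This gives (10) and $u(\lambda+\kappa)=a$. By (7),
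$$\Phi_\xi=\Gamma_c\,\big(w(\Phi)-w(a)-y\big)=O(\eta).$$
Since $s(\cdot)$ has variation $|\sigma|$, the bound on the total variation follows.

(3) Weak-$*$ convergence of $y$ gives uniform convergence of $c$, hence of $\Phi$, $g$ and $m$. Optimal points converge wherever the limit problem has only one. This includes the case of limit strength $\sigma=0$, where $J$ shrinks to a point.

(4) The function $m$ is Lipschitz, being a minimum or maximum of uniformly Lipschitz functions. For fixed $\xi$, the function $m-g(\cdot,s(\xi))$ has constant sign and vanishes at $\xi$. So for a.e. $\xi$, by (7),
$$m'(\xi)=g_\xi(\xi,s(\xi))=G_c\,\big(\hat y(\xi)-y(\xi)\big)=0.$$
Since $m(\lambda+\kappa)=0$, we get $m\equiv0$. Then (6) gives $f(u)-\xi w(u)=c(\xi)$, and $c'=-w(a)-y=-w(u)$.

At a jump, both $s(\xi-)$ and $s(\xi+)$ are optimal. So they are zeros of $g(\xi,\cdot)$, and $(s_r-s_l)g(\xi,\cdot)\ge0$ on $J$. Lemma 4 applies. ∎

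## 4. Coordinates for the layer equation

We shall solve $D(\varphi)\varphi'=f(\varphi)-c$ with a constant vector $c$. By (3), this equation means

$$\varphi\in\Sigma_c:=\{f^{\rm I}=c^{\rm I}\},\qquad(\varphi^{\rm II})'=P(\varphi,c),\tag{11}$$

where $P(u,c)=D_{22}(u)^{-1}(f^{\rm II}(u)-c^{\rm II})$.

Define smooth functions $X_i$ and $F_i$ of $(u,c)$ as follows. For slow $i$, put
$$X_i=v_i^TBu,\qquad F_i=v_i^TB\,(0,P).$$
In the singular case let $p=-E_{11}(u)^{-1}A_{12}(u)P$, and define the fast functions by
$$(p,0)=\sum_{i\ \rm fast}\mu_iX_iv_i,\qquad F_i=d_uX_i\cdot(p,\alpha P).$$

**Lemma 6.**

1. *For small $c$, $X=(X_i)$ is a chart on $\Sigma_c$ near $0$, with inverse $u=U(X,c)$ smooth in $(X,c)$. At the origin, $\partial U/\partial X_i=v_i$ and $\partial F/\partial X=\operatorname{diag}(\mu_i)$.*
2. *In the characteristic case, suppose that $u,c=O(\delta)$ and $f(u)-c=gBv_0$ with $g\in\mathbb R$. Then $F_i=(\mathbf 1_{i=0}+O(\delta))\,g$ for all $i$, and $X_i=O(\delta)\,g$ for fast $i$.*
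3. *Let $\varphi$ be a smooth curve in $\Sigma_c$ near $0$ along which $\alpha$ vanishes either nowhere or everywhere. Then $\varphi$ solves (11) provided that*
$$\begin{cases}X_i'=F_i&\text{for slow }i,\\ \alpha X_i'=F_i&\text{for fast }i,\text{ if }\alpha\neq0,\\ X_i=0&\text{for fast }i,\text{ if }\alpha\equiv0.\end{cases}\tag{12}$$

*Proof.* In the singular case every $v\in V$ satisfies $A_{12}v^{\rm II}=0$. We use this repeatedly.

(1) At the origin $d_uP\,v=B_{22}^{-1}(Av)^{\rm II}$. For slow $l$, (4) gives $d_uP\,v_l=\mu_lv_l^{\rm II}$, and so $d_up\,v_l=0$. For fast $l$, we have $(d_up\,v_l,0)=\mu_lv_l$ by the definition of the fast vectors. Together with (4), this gives $d_uX_i\,v_l=\mathbf 1_{i=l}$ for all $i,l$. So $(u,c)\mapsto(f^{\rm I}(u)-c^{\rm I},X,c)$ is a local diffeomorphism, which yields $U$.

For slow $i$ and $v\in V$, we have $d_uF_i\,v=v_i^TAv=\mu_i\,d_uX_i\,v$. For fast $i$, the product $\alpha P$ vanishes to second order, so $d_uF_i=d_uX_i\cdot(d_up,0)=\mu_i\,d_uX_i$.

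(2) Here $P=(v_0^{\rm II}+O(\delta))g$. In the singular case it follows that $p$ and $\alpha P$ are $O(\delta)g$. Substitute in the definitions.

(3) In the regular case the $X_i$ are linear coordinates for $u^{\rm II}$, and the claim is immediate. Consider the singular case.

If $\alpha\ne0$, the vector $(p/\alpha,P)$ is tangent to $\Sigma_c$ by (3). By (12) it has the same components as $\varphi'$ in the chart $X$, so it equals $\varphi'$.

If $\alpha\equiv0$, put $z=(\varphi^{\rm II})'-P$. From (3) and $p=0$ we get $A_{12}(\varphi)z=0$. The slow equations give $v_i^TB(0,z)=0$ for all slow $i$. At $\varphi=0$ these linear conditions say that $(0,z)$ lies in $V$ and has no slow component, so they force $z=0$. They therefore force $z=0$ for all $\varphi$ near $0$. ∎

## 5. Proof of the theorem

Fix $\nu>0$ with $2\nu\le|\mu_i|$ for all $i\neq0$. Fix $M$ such that the coefficients in (5) satisfy $|\sigma_jEr_j|\le(M-1)\eta$ whenever $|q|\le2\eta$. Both constants depend only on the system and the base state.

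Let $\mathcal C$ be the set of triples $(q,y,\theta)$ where

* $q\in\mathbb R^N$ and $|q|\le2\eta$;
* $y=(y_j)_{\lambda_j\ge0}$, with $y_j\in L^\infty(\Lambda_j;\mathbb R^N)$ and $|y_j|\le M\eta$;
* $\theta=(\theta_i)\in L^\infty(\mathbb R_+;\mathbb R^{N-h})$, with $|\theta_i|\le\kappa$.

With the weak-$*$ topology, $\mathcal C$ is convex, compact and metrizable. We construct a map $(q,y,\theta)\mapsto(\hat q,\hat y,\hat\theta)$ of $\mathcal C$ into itself. Decompose $q$ as in (5).

### Step 1. The fans

Apply §3 to the families with $\lambda_j\ge0$, in decreasing order, with data $\sigma_j,y_j$. The first right state is $u_{\rm in}$, and each left state is the next right state. By (10),
$$|\hat y_j|\le|\sigma_jEr_j|+O(\kappa\eta)\le M\eta.$$

In the characteristic case, let $J,s_l,s_r,c,m,\Gamma,G$ refer to the last fan, for which $\lambda_k=0$ and $e=Bv_0$. Define
$$c_*=c(0)+m(0)e,\qquad\psi(s)=\Gamma(0,c_*,s),\qquad g_0(s)=G(0,c_*,s).$$
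By uniqueness in (6), $\psi=\Phi(0,\cdot)$ and $g_0=g(0,\cdot)-m(0)$. So the zeros of $g_0$ in $J$ are exactly the optimal points at $\xi=0$. On $J$ we have

$$f(\psi)-c_*=g_0Bv_0,\quad(s_r-s_l)g_0\ge0,\quad g_0'=O(\delta),\quad\psi'=v_0+O(\delta).\tag{13}$$

In the noncharacteristic case, let $J=\{s_l\}$ be a single point and put $g_0=0$. Let $\psi$ be the last left state, or $u_{\rm in}$ if there is no fan, and put $c_*=f(\psi)$. The function $\zeta$ below is then constant, and all terms involving $g_0$, $\zeta'$ or the index $0$ are absent.

In both cases $c_*=O(\delta)$ and $\psi$ takes values in $\Sigma_{c_*}$. By (10),

$$\psi(s_l)=u_{\rm in}+\sum_{\lambda_j\ge0}\sigma_jr_j+O(\kappa\eta).\tag{14}$$

Put $\gamma(s)=X(\psi(s),c_*)$. In the characteristic case, $\gamma_0(s)=s$ by (6), and $\gamma_i'=O(\delta)$ for $i\neq0$ by (13).

### Step 2. The trial layer

Solve the scalar problem

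$$\zeta'=g_0(\zeta)+\theta_0(x)\,|g_0(\zeta)|,\qquad\zeta(0)=s_l.\tag{15}$$

The right side is Lipschitz in $\zeta$, has the sign of $g_0(\zeta)$, and has modulus between $\frac12|g_0(\zeta)|$ and $2|g_0(\zeta)|$. By (13), $\zeta$ therefore stays in $J$ and converges monotonically to the zero $\underline s$ of $g_0$ in $J$ that is nearest to $s_l$. Define the weight

$$\omega(x)=|g_0(\zeta(x))|+\eta e^{-\nu x}.\tag{16}$$

Since $g_0'=O(\delta)$ and $J$ has length $O(\eta)$, we have $0<\omega\le2\eta$, $\omega(+\infty)=0$ and $|\omega'|\le\nu\omega$. In particular $\omega(t)\le e^{\nu|x-t|}\omega(x)$.

Next define a correction $Z=(Z_i)$. Put
$$Z_0(x)=-\eta\int_x^\infty\theta_0(t)e^{-\nu t}\,dt.$$
If $\varepsilon_i=0$, put $Z_i=-\gamma_i(\zeta)$, which is $O(\delta\omega)$ by Lemma 6(2). For every other $i$, solve $\varepsilon_iZ_i'=\mu_iZ_i+\theta_i\omega$ by

$$Z_i(x)=\begin{cases}\displaystyle b_ie^{\mu_ix/\varepsilon_i}+\frac1{\varepsilon_i}\int_0^xe^{\mu_i(x-t)/\varepsilon_i}\,\theta_i\omega\,dt&\text{if $i$ is stable},\\[3mm] \displaystyle-\frac1{\varepsilon_i}\int_x^\infty e^{\mu_i(x-t)/\varepsilon_i}\,\theta_i\omega\,dt&\text{otherwise.}\end{cases}$$

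Each integral term here is bounded by
$$\frac{\kappa\,\omega(x)}{|\varepsilon_i|}\int_0^\infty e^{-(|\mu_i/\varepsilon_i|-\nu)t}\,dt=\frac{\kappa\,\omega(x)}{|\mu_i|-\nu|\varepsilon_i|}\le\frac\kappa\nu\,\omega(x),$$
and also $|Z_0|\le\kappa\omega/\nu$. So, uniformly in $\varepsilon$,

$$Z=O(\omega),\qquad Z_i(0)=b_i\ \text{ for stable }i,\qquad Z_i(0)=O(\kappa\eta)\ \text{ otherwise}.\tag{17}$$

The trial layer is
$$X(x)=\gamma(\zeta(x))+Z(x),\qquad\varphi(x)=U(X(x),c_*).$$
It lies in $\Sigma_{c_*}$, is $O(\delta)$, and converges to $\underline u:=\psi(\underline s)$. By (14), (17) and Lemma 6(1),

$$\varphi(0)=\psi(s_l)+\sum_{i\ \rm stable}b_iv_i+O(\kappa\eta)=u_{\rm in}+q-n+O(\kappa\eta).\tag{18}$$

### Step 3. The map

Set
$$\hat q=q+u_b-n-\varphi(0).$$
By (18), $\hat q=u_b-u_{\rm in}+O(\kappa\eta)$, so $|\hat q|\le2\eta$.

For slow $i$ put $\chi_i=1$. For fast $i$ and $\varepsilon\neq0$, let $\chi_i(x)$ be the point of $[1-\kappa^2,1+\kappa^2]$ nearest to $\alpha(\varphi(x))/\varepsilon$. If $\varepsilon_i=0$, set $\hat\theta_i=0$. Otherwise, with $F$ evaluated at $(\varphi,c_*)$, set

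$$\hat\theta_0=\frac{F_0-g_0(\zeta)}{\omega},\qquad\hat\theta_i=\frac{F_i/\chi_i-\mu_iZ_i-\varepsilon_i\gamma_i'(\zeta)\zeta'}{\omega}\quad(i\neq0).\tag{19}$$

By (15) and (16), $X_0'=\zeta'+Z_0'=g_0(\zeta)+\theta_0\omega$. Together with the equations for the $Z_i$, this gives

$$\omega\,(\hat\theta_i-\theta_i)=F_i/\chi_i-\varepsilon_iX_i'\qquad\text{whenever }\varepsilon_i\neq0.\tag{20}$$

Expand $F$ about $X=\gamma(\zeta)$. Parts (1) and (2) of Lemma 6, with (17), give
$$F_i=\mathbf 1_{i=0}\,g_0(\zeta)+\mu_iZ_i+O(\delta\omega).$$
Also $\mu_0=0$, $|\zeta'|\le2\omega$, and $\gamma_i'=O(\delta)$ for $i\neq0$. So (19) gives $\hat\theta_i=O(\kappa^2)$, and hence $|\hat\theta_i|\le\kappa$. Thus the map sends $\mathcal C$ into itself.

### Step 4. Continuity

Let a sequence converge in $\mathcal C$. The numbers $\varepsilon$ and $\eta$ do not vary along it. By Lemma 5(3), applied to each fan in turn, $c_*$ and $s_l$ converge, and each $\hat y_j$ converges boundedly a.e.

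The functions $g_0$ and $\gamma$ are fixed smooth functions of $(c_*,s)$. The solutions $\zeta$ are uniformly bounded and uniformly Lipschitz. The integral form of (15) is affine in $\theta_0$, so every locally uniform limit point of them solves the limit problem. That problem has a unique solution. Hence $\zeta$ and $\omega$ converge locally uniformly, and $\theta_i\omega$ converges weakly-$*$.

The kernels defining $Z$ are integrable. So $Z$, $\varphi$, $F$ and $\chi$ converge pointwise, and in particular $\hat q$ converges. By (15) and (19), $\hat\theta$ is an affine function of $\theta_0$ whose coefficients converge pointwise and boundedly. Therefore $\hat\theta$ converges weakly-$*$, and the map is continuous.

By the Schauder–Tychonoff theorem it has a fixed point.

### Step 5. A fixed point solves the problem

*The layer.* The equality $\hat q=q$ says that $u_b-\varphi(0)=n\in K_\varepsilon$. This is the boundary condition. In particular $\varphi^{\rm II}(0)=u_b^{\rm II}$. Since $f^{\rm I}(\varphi)$ is constant, two applications of Lemma 2 give
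$$\alpha(\varphi(x))=\varepsilon\,(1+O(\kappa^3))\qquad\text{for all }x\ge0.$$

If $\varepsilon\neq0$, the truncation is therefore inactive, and $\varepsilon\chi_i=\alpha(\varphi)\ne0$ for fast $i$. If $\varepsilon=0$, then $\alpha(\varphi)\equiv0$, and the fast $X_i$ vanish by construction. In either case, $\hat\theta=\theta$ and (20) give (12) almost everywhere.

The locally Lipschitz function $X$ thus solves a smooth ODE, so it is smooth. By Lemma 6(3), $D(\varphi)\varphi'=f(\varphi)-c_*$. Differentiating, and recalling that $\varphi(+\infty)=\underline u$, we obtain (d2).

*The self-similar solution.* For small $\kappa$, the intervals $\Lambda_j$ are disjoint, and those with $\lambda_j>0$ lie in $(0,\infty)$. Let $u(\xi)$ be the $j$-th fan on $\Lambda_j\cap(0,\infty)$. On the rest of $(0,\infty)$, extend it by the adjacent constant states, so that $u=u_{\rm in}$ for large $\xi$.

By Lemma 5, $u$ has total variation $O(\eta)$ and at most countably many jumps, all Liu admissible. The function $f(u)-\xi w(u)$ is continuous at the junctions, and on each piece it is Lipschitz with derivative $-w(u)$. This proves (a), (b) and (c).

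*The jump at the boundary.* In the noncharacteristic case, $\bar u=\psi=\underline u$.

In the characteristic case, $\bar u=\psi(\bar s)$, where $\bar s=s(0+)$ is optimal at $\xi=0$. So $g_0(\bar s)=g_0(\underline s)=0$, and $f(\bar u)=f(\underline u)=c_*$ by (13). As $\underline s$ is the zero of $g_0$ in $J$ nearest to $s_l$, it lies between $s_l$ and $\bar s$. Hence (13) gives $(\bar s-\underline s)g_0\ge0$ on $J$. Lemma 4 with $\xi=0$ proves (d1). ∎

## 6. Remarks

1. Since $f^{\rm I}(\bar u)=f^{\rm I}(\varphi(0))$, Lemma 2 gives $\alpha(\bar u)=\alpha(u_b)(1+O(\delta))$. So $\alpha$ has exactly the same sign at the trace as at the boundary datum. Compare the corollary in [6, §2.2], which gives the corresponding weak inequalities.

2. Hypothesis (H5) is used only in Lemma 2, which is trivial if $\alpha\equiv0$. The same proof therefore covers that case, which includes the Navier–Stokes equations in Lagrangian coordinates.

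3. The proof uses the conservation form, so it does not cover the nonconservative variant [6, Proposition 1.2]. Like Theorem 1.1 of [6], the theorem above asserts existence only. The construction in [6] also yields a Lipschitz parametrization of its solutions, which is not claimed here.
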